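\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\mathop{\rm Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[An elementary proof for the porous medium equation on conic manifolds]%
{An elementary proof of maximal $L^p$-regularity for the porous medium equation on manifolds with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Roidos and Schrohe on short time solutions of the porous medium equation on manifolds with conical singularities, for the full range of parameters. Subtracting from a function its means over balls around the tip turns the heat equation on a cone into an equation with a spectral gap on the cross-section. An integration by parts and the Euclidean $L^p$-estimate then take the place of the cone calculus, bounded imaginary powers and $R$-sectoriality.
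\end{abstract}

\maketitle

\section{Introduction}

The density $u$ of a gas diffusing through a porous medium is governed by
\begin{align}
u'(t)-\Delta(u^m(t))&=f(u,t),\quad t\in(0,T_0],\label{e1}\\
u(0)&=u_0.\label{e2}
\end{align}
Throughout, $m>0$, and $\lambda\mapsto f(\lambda,\cdot)$ is a holomorphic map from a neighborhood of the range of $u_0$ to the Lipschitz functions on $[0,T_0]$.

The underlying space is a compact manifold $\B$ with boundary, of dimension $n+1\ge2$. Its interior $\B^\circ$ carries a Riemannian metric which equals
$$g=dx^2+x^2h$$
on a collar $[0,1)\times\partial\B$, for a metric $h$ on $\partial\B$. Each boundary component thus represents a conical tip. We write $\Delta$ and $\Delta_\partial$ for the nonpositive Laplacians of $g$ and $h$, and $\cH^{s,\gamma}_p(\B)$ for the Mellin-Sobolev spaces, see Section~\ref{s3}. A summand $\C$ stands for the constants. If there are several tips, it contains one constant for each of them, as in \cite{RS2,RS3}.

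Roidos and Schrohe \cite{RS} proved that \eqref{e1}, \eqref{e2} has a unique short time solution of maximal regularity in these spaces. The hard part is the maximal regularity of $a\Delta$ for a positive function $a$ of limited smoothness. They start from bounded imaginary powers of the Laplacian, which rest on the pseudodifferential construction of its resolvent by Schrohe and Seiler \cite{SS1}. They reach $s<0$ by computing adjoint domains, and they pass to $a\Delta$ by means of fractional powers, an $R$-bounded Neumann series, and induction and interpolation in $s$. The later treatments \cite{SS2,RS2,RS3}, surveyed in \cite{Sch}, cover warped cones and larger domains, and the substitution of $u^m$ for $u$ shortens the nonlinear step. Their linear theory still relies on the cone calculus and on $R$-sectoriality.

Here we derive the linear result from an a priori estimate. Put $\alpha=\gamma-\frac{n-3}2$, so that the functions in the domain are, roughly, constants plus $O(x^\alpha)$. In an energy estimate, the weight $x^{-\alpha}$ produces a term of the wrong sign and of size $\alpha(\alpha+n-1)$. The operator $-\Delta_\partial$ cannot compensate for it, since it has a kernel. We therefore replace $u$ by
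$$v=u-Pu,$$
where $Pu(x)$ is the mean of $u$ over the ball of radius $x$ around the tip. This removes the constant at the tip. Moreover, $v$ again solves a heat equation, in which \emph{the eigenvalue $0$ of $-\Delta_\partial$ has been replaced by $2(n+1)$}. The energy estimate now holds for exactly those $\alpha>0$ that are admitted in \cite{RS}. Scaling supplies the derivatives, for all $s>-1$ at once. In this way we obtain the main result of that article, \cite[Theorem 1.1]{RS}.

\begin{theorem}\label{main}
Denote by $\lambda_1$ the largest nonzero eigenvalue of $\Delta_\partial$, and set
$$\overline\eps=-\frac{n-1}2+\sqrt{\Big(\frac{n-1}2\Big)^2-\lambda_1}.$$
Suppose that $\gamma,s\in\R$ and $1<p,q<\infty$ satisfy
\begin{gather}
\frac{n-3}2<\gamma<\min\Big\{\frac{n-3}2+\overline\eps,\frac{n+1}2\Big\},\label{h1}\\
\frac{n+1}p+\frac2q<1,\qquad s>-1+\frac{n+1}p+\frac2q,\label{h2}
\end{gather}
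and $\gamma>\frac{n-3}2+\frac4q$. Let
$$X_0=\cH^{s,\gamma}_p(\B),\qquad X_1=\cH^{s+2,\gamma+2}_p(\B)\oplus\C.$$
If $u_0\in(X_1,X_0)_{1/q,q}$ is strictly positive on $\B$, then for some $T>0$ the problem \eqref{e1}, \eqref{e2} has exactly one solution
$$u\in L^q(0,T;X_1)\cap W^{1,q}(0,T;X_0).$$
\end{theorem}

The second result of \cite{RS}, on solutions in the domain of the bilaplacian, takes little extra work.

\begin{theorem}\label{second}
Assume \eqref{h1}, \eqref{h2} and $\gamma<\frac{n-3}2+\overline\eps-1-\frac1{q-1}$. Let
$$Y_0=X_1,\qquad Y_1=\{u\in X_1:\Delta u\in X_1\}.$$
If $u_0\in(Y_1,Y_0)_{1/q,q}$ is strictly positive on $\B$, then for some $T>0$ the problem \eqref{e1}, \eqref{e2} has exactly one solution $u\in L^q(0,T;Y_1)\cap W^{1,q}(0,T;Y_0)$.
\end{theorem}

This contains \cite[Theorem 1.2]{RS} and includes the case $\dim\B=3$, which is excluded there.

Besides textbook facts from functional analysis and on Sobolev spaces, we quote three results: the $L^p$-estimate for the heat operator on Euclidean space, the independence of maximal $L^q$-regularity of $q$, and the abstract existence theorem of Cl\'ement and Li. None of them concerns singular spaces. We neither use nor reprove the statements of \cite{RS} on imaginary powers and on other closed extensions.

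Several ingredients come from earlier work. The quasilinear form of the equation, the use of the Cl\'ement-Li theorem, and the idea of differentiating before interpolating are taken from \cite{RS}. Reducing weighted estimates by dyadic scaling to one of order zero, and proving the latter by testing with a power of the solution, is Krylov's method for the half space \cite{Kr}; see also Seo \cite{Seo}. Kim, Lee and Seo \cite{KLS} combine this reduction with Green function bounds for the Dirichlet problem in conic domains. For related linear results see Nazarov \cite{Na} and Behrndt \cite{Be}. Finally, $P$ is a Hardy operator, and its commutation rule with $\Delta$ is a simple case of the classical intertwining of Bessel operators of different orders, cf.\ \cite{DR}. Our contribution is its use to bring a domain containing the constants within reach of the energy method.

Sections \ref{s2} and \ref{s3} collect what we need about parabolic problems and function spaces. The central estimate is Theorem \ref{model} in Section \ref{s4}. Theorem \ref{main} is proved in Section \ref{s5}, and Theorem \ref{second} in Section \ref{s6}.

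\section{Preliminaries on Parabolic Problems}\label{s2}

For the moment, let $X_1\hookrightarrow X_0$ be any densely embedded pair of complex Banach spaces. Let $A\in\cL(X_1,X_0)$ generate an analytic semigroup on $X_0$. We say that $A$ has \emph{maximal $L^q$-regularity} if, for $T<\infty$ and $F\in L^q(0,T;X_0)$, the solution of $u'-Au=F$, $u(0)=0$, lies in
\begin{equation}\label{mr}
L^q(0,T;X_1)\cap W^{1,q}(0,T;X_0).
\end{equation}
If this holds for one $q\in(1,\infty)$, then it holds for all, see \cite{Do}. The space \eqref{mr} embeds into $C([0,T];X_{1/q,q})$, where $X_{1/q,q}=(X_1,X_0)_{1/q,q}$, see \cite[Theorem III.4.10.2]{Am}.

\begin{theorem}[Cl\'ement and Li {\cite[Theorem 2.1]{CL}}]\label{CL}
Let $U\subset X_{1/q,q}$ be open and $u_0\in U$. Let $A:U\to\cL(X_1,X_0)$ and $F:U\times[0,T_0]\to X_0$ be Lipschitz continuous, and let $A(u_0)$ have maximal $L^q$-regularity. Then, for sufficiently small $T>0$, the problem
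$$u'=A(u)u+F(u,t),\qquad u(0)=u_0,$$
has a unique solution in the space \eqref{mr}.
\end{theorem}

The next statement is a form of the usual passage from a priori estimates to solvability. From now on, $J=(-\infty,0]$. Functions with compact support in $J$ need not vanish at $t=0$.

\begin{proposition}\label{criterion}
Let the embedding $X_1\hookrightarrow X_0$ be compact, $A\in\cL(X_1,X_0)$ and $1<p<\infty$. Suppose that
\begin{equation}\label{apriori}
\|u\|_{L^p(J;X_1)}\le C\big(\|u'-Au\|_{L^p(J;X_0)}+\|u\|_{L^p(J;X_0)}\big),\quad u\in W^{1,p}(J;X_1),
\end{equation}
and that $L-A$ has dense range for some $L\in\cL(X_0)$. Then $A$ generates an analytic semigroup and has maximal $L^q$-regularity for all $1<q<\infty$.
\end{proposition}

\begin{proof}
Inserting $u=e^{\lambda t}v$ with $\Re\lambda>0$ gives $\|v\|_{X_1}\le C(\|(\lambda-A)v\|_{X_0}+\|v\|_{X_0})$. Since $\lambda v=(\lambda-A)v+Av$, it follows for large $\Re\lambda$ that
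$$|\lambda|\,\|v\|_{X_0}+\|v\|_{X_1}\le C\|(\lambda-A)v\|_{X_0}.$$
Thus $\lambda-A:X_1\to X_0$ is injective with closed range. Its compact perturbation $L-A$ is semi-Fredholm of the same index. Having dense range, $L-A$ is onto, so the index is nonnegative. Hence $\lambda-A$ is bijective, and $A$ generates an analytic semigroup.

For $F\in C_c^\infty((0,T);X_1)$, the function $u(t)=\int_0^\infty e^{\tau A}F(t-\tau)\,d\tau$ is smooth with values in $X_1$ and vanishes for $t\le0$. Its norm in $L^p(0,T;X_0)$ is bounded by a multiple of that of $F$. Applying \eqref{apriori} to $u(\cdot+T)$, we get $\|u\|_{L^p(0,T;X_1)}\le C\|F\|_{L^p(0,T;X_0)}$. By density, $A$ has maximal regularity for $q=p$, hence for all $q$.
\end{proof}

We also need the standard interior estimate. We recall how it follows from the classical inequality
\begin{equation}\label{heat}
\|\nabla^2u\|_{L^p(J\times\R^{n+1})}\le C\|(\partial_t-\Delta)u\|_{L^p(J\times\R^{n+1})},\quad 1<p<\infty,
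\end{equation}
for the Euclidean Laplacian and rapidly decreasing smooth $u$, see \cite[Chapter IV, \S3]{LSU}.

\begin{lemma}\label{local}
Let $s>-1$, and let $k\ge\max\{1,s\}$ be an integer. Let $K$ be a compact subset of a Riemannian manifold without boundary, and let $a>0$ be a $C^k$-function on this manifold. Then all smooth $u$ with compact support in $J\times K$ satisfy
$$\|u\|_{L^p(J;H^{s+2}_p)}\le C\big(\|(\partial_t-a\Delta)u\|_{L^p(J;H^s_p)}+\|u\|_{L^p(J;H^{s+1}_p)}\big).$$
\end{lemma}

\begin{proof}
Functions in $C^k$ are local multipliers on $H^s_p$, so the last term controls all first order operators with $C^k$-coefficients. Using a partition of unity, we may therefore assume that $u$ is supported in a coordinate ball of small radius $r$ around a given point $z$, and replace $a\Delta$ by its principal part $\sum a^{ij}\partial_i\partial_j$. For the constant coefficients $a^{ij}(z)$, the estimate follows from \eqref{heat} by applying a Bessel potential and a linear change of variables. The remainder can be absorbed, because for $b=a^{ij}-a^{ij}(z)$ and $v$ supported in the ball,
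\begin{equation}\label{small}
\|bv\|_{H^s_p}\le o(1)\|v\|_{H^s_p}+C\|v\|_{H^{s-1}_p},\quad r\to0.
\end{equation}
Indeed, when cut off at scale $r$, the multiplier $b$ has norm $O(r)$ on $L^p$ and $O(1)$ on $H^{\pm1}_p$. Interpolation gives \eqref{small} for $|s|<1$. For $1\le s\le k$, it follows from the case $s-1$ and the identity $\nabla(bv)=b\nabla v+v\nabla b$.
\end{proof}

\section{Mellin-Sobolev Spaces and the Cone Laplacian}\label{s3}

\subsection{The spaces}
We keep the letter $x$ for a smooth function on $\B$ which is the collar coordinate on $[0,\frac12]\times\partial\B$ and exceeds $\frac12$ elsewhere. We fix a cut-off function $\omega=\omega(x)$, supported in $x<\frac12$ and equal to $1$ near $x=0$, and write $D=x\partial_x$.

Let $M$ be either $\B^\circ$ or the model cone $\K=(0,\infty)\times\partial\B$ with the metric $g=dx^2+x^2h$. For the metric $x^{-2}g$, the cone $\K$ is a cylinder with axial variable $\log x$, and $\B^\circ$ has cylindrical ends. The Bessel potential spaces $H^s_p(M)$ and the spaces $C^k_b(M)$ of functions with bounded continuous derivatives up to order $k$ will always refer to $x^{-2}g$. Near the tips they are thus built on $D$, $\partial_y$ and $\frac{dx}xdy$. We use the same notation for one-forms, and set
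$$E^s_\beta=x^\beta H^s_p(M),\qquad\|v\|_{s,\beta}=\|x^{-\beta}v\|_{H^s_p(M)}.$$
The Mellin-Sobolev spaces are, by definition,
$$\cH^{s,\gamma}_p(\B)=E^s_{\gamma-(n+1)/2}(\B^\circ).$$

The following properties are inherited from $H^s_p(\R^{n+1})$. Test functions are dense in $E^s_\beta$, and the differential $d$ maps $E^s_\beta$ to $E^{s-1}_\beta$. The space $C^k_b$ acts on $E^s_\beta$ by multiplication if $|s|\le k$. If $\sigma>j+\frac{n+1}p$ for an integer $j\ge0$, then $H^\sigma_p$ is an algebra and embeds into $C^j_b$. Next, let $\zeta\in C^\infty_c(0,\infty)$ satisfy $\sum_{j\in\Z}\zeta(2^jx)=1$. The localization principle \cite[Theorem 2.4.7]{Tr} says that, on $\K$,
\begin{equation}\label{dyadic}
\|v\|_{s,\beta}^p\simeq\sum_{j\in\Z}2^{j\beta p}\|\zeta(x)\,v(2^{-j}x,y)\|^p_{H^s_p}.
\end{equation}
For an arbitrary $\zeta\in C_c^\infty(0,\infty)$, the sum is still at most $C\|v\|^p_{s,\beta}$.

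On $\B^\circ$ we have $E^s_\beta\hookrightarrow E^{s'}_{\beta'}$ for $s\ge s'$ and $\beta\ge\beta'$. By Rellich's theorem, this embedding is compact if both inequalities are strict. Also, $x^\beta C^k_b\hookrightarrow E^k_{\beta'}$ for $\beta>\beta'$.

\begin{lemma}\label{interp}
Let $s_1\ge s_0$, $\beta_1\ge\beta_0$ and $1/q<\theta<1$. Then, on $\B^\circ$,
$$(E^{s_1}_{\beta_1},E^{s_0}_{\beta_0})_{1/q,q}\hookrightarrow E^\sigma_\beta,\qquad(\sigma,\beta)=(1-\theta)(s_1,\beta_1)+\theta(s_0,\beta_0).$$
\end{lemma}

\begin{proof}
The interpolation inequality for the spaces $H^s_p$, together with \eqref{dyadic} and H\"older's inequality, gives $\|v\|_{\sigma,\beta}\le C\|v\|_{s_1,\beta_1}^{1-\theta}\|v\|_{s_0,\beta_0}^\theta$. Hence the interpolation space with parameters $(\theta,1)$ embeds into $E^\sigma_\beta$. It contains the one with parameters $(1/q,q)$, since $E^{s_1}_{\beta_1}\hookrightarrow E^{s_0}_{\beta_0}$; see \cite[Sections 3.4 and 3.5]{BL}.
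\end{proof}

\subsection{The Laplacian}
On the collar and on $\K$,
\begin{equation}\label{lap}
\Delta=x^{-2}\big(D(D+n-1)+\Delta_\partial\big).
\end{equation}
In terms of $\alpha=\gamma-\frac{n-3}2$, condition \eqref{h1} reads
\begin{equation}\label{alpha}
0<\alpha<\min\{\overline\eps,2\},
\end{equation}
and the spaces in Theorem \ref{main} are
\begin{equation}\label{X}
X_0=E^s_{\alpha-2},\qquad X_1=E^{s+2}_\alpha\oplus\C,\qquad\text{where }\ \C=\{\omega c:c\in\ker\Delta_\partial\}.
\end{equation}
By the above, $X_1$ embeds densely and compactly into $X_0$, and $\Delta\in\cL(X_1,X_0)$.

\subsection{The coefficients}
For an integer $k\ge1$ and $\beta>0$ let
$$\cA^k_\beta=\{a\in C^k_b(\B^\circ):da\in x^\beta C^{k-1}_b\},$$
with the norm $\|a\|_\infty+\|x^{-\beta}da\|_{C^{k-1}_b}$. Multiplication is continuous on this Banach space. Integrating $Da=O(x^\beta)$ against $dx/x$ shows that $a\in\cA^k_\beta$ extends continuously to $\B$. Its boundary value $a_0$ is locally constant, since $\partial_ya\to0$ uniformly, and
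\begin{equation}\label{tip}
\|x^{-\beta}(a-\omega a_0)\|_{C^k_b}\le C\|a\|_{\cA^k_\beta}.
\end{equation}

\section{The Heat Operator on the Model Cone}\label{s4}

In this section all spaces are taken over $\K$, and $\tn{\cdot}_{s,\beta}$ is the norm of $L^p(J;E^s_\beta)$.

\begin{theorem}\label{model}
Let $2\le p<\infty$ and $s>-1$, and let $\alpha$ satisfy \eqref{alpha}. Let $u\in C_c^\infty(J\times[0,\infty)\times\partial\B)$ coincide, for small $x$, with a function $c=c(t)$ with values in $\ker\Delta_\partial$. Then
$$\tn{u-c}_{s+2,\alpha}\le C\tn{(\partial_t-\Delta)u}_{s,\alpha-2},$$
with $C$ independent of $u$.
\end{theorem}

\begin{proof}
\emph{Step 1: Subtracting the mean.}
Let $\Pi$ be the orthogonal projection onto $\ker\Delta_\partial$, that is, the average over each component of $\partial\B$. It is bounded on all the spaces $E^\sigma_\beta$. Suppressing $t$ and $y$, we define
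$$Pu(x)=(n+1)\int_0^1\Pi u(\rho x)\,\rho^n\,d\rho,\qquad v=u-Pu,\qquad F=(1-P)(\partial_t-\Delta)u.$$
The function $v$ vanishes for small $x$ and is homogeneous of degree $-n-1$ for large $x$. Hence all norms below are finite, and integration by parts in $x$ produces no boundary terms.

Differentiating $x^{n+1}Pu=(n+1)\int_0^x\Pi u(\xi)\,\xi^nd\xi$, we find
\begin{equation}\label{DP}
(D+n+1)Pu=(n+1)\Pi u,\qquad\text{that is,}\qquad DPu=(n+1)\Pi v.
\end{equation}
Since $Pu=c$ for small $x$, we can recover $u-c$ from $v$:
$$u-c=v+(n+1)\int_0^1\Pi v(\rho x)\,\frac{d\rho}\rho.$$
The dilation $v\mapsto v(\rho\,\cdot)$ has norm $\rho^\beta$ on $E^\sigma_\beta$. As $\alpha>0$, both $\rho^{\alpha-1}$ and $\rho^{\alpha-2+n}$ are integrable over $(0,1)$, and Minkowski's inequality yields
$$\tn{u-c}_{s+2,\alpha}\le C\tn{v}_{s+2,\alpha},\qquad\tn{F}_{s,\alpha-2}\le C\tn{(\partial_t-\Delta)u}_{s,\alpha-2}.$$
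It therefore suffices to prove that
\begin{equation}\label{goal}
\tn{v}_{s+2,\alpha}\le C\tn{F}_{s,\alpha-2}.
\end{equation}

From $\Pi\Delta u=x^{-n}\partial_x(x^n\partial_x\Pi u)$, \eqref{DP} and \eqref{lap} we obtain
$$P\Delta u=(n+1)x^{-2}D\Pi u=x^{-2}D(D+n+1)Pu=\Delta Pu+2x^{-2}DPu.$$
Using \eqref{DP} once more, we arrive at the equation announced in the introduction:
\begin{equation}\label{gap}
\partial_tv-\Delta v+\frac{2(n+1)}{x^2}\,\Pi v=F.
\end{equation}

\emph{Step 2: The energy estimate.}
For $w=x^{-\alpha}v$, Equation \eqref{gap} becomes
\begin{equation}\label{w}
x^2\partial_tw-D^2w-(2\alpha+n-1)Dw+\Lambda w=x^{2-\alpha}F,
\end{equation}
where
$$\Lambda=-\Delta_\partial+2(n+1)\Pi-\alpha(\alpha+n-1).$$
The function $\mu\mapsto\mu(\mu+n-1)$ is strictly increasing for $\mu\ge0$. It takes the value $-\lambda_1$ at $\overline\eps$ and the value $2(n+1)$ at $2$. So the upper bound in \eqref{alpha} says precisely that all eigenvalues of $\Lambda$ are positive. Writing $(\cdot,\cdot)$ and $|\cdot|$ for the scalar product and the norm of $L^2(\partial\B)$, we thus have $(\Lambda w,w)\ge\kappa\|w\|^2_{H^1(\partial\B)}$ for some $0<\kappa\le1$.

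Define functions $N\le R$ of $(t,x)$ and a number $I$ by
$$N=|w|,\qquad R^2=|Dw|^2+\|w\|^2_{H^1(\partial\B)},\qquad I=\int N^{p-2}R^2\ \ge\int N^p.$$
Here and below, integrals and Lebesgue norms of such functions are taken over $J\times(0,\infty)$ with the measure $dt\,dx/x$. We test \eqref{w} with $\varphi=N^{p-2}w$. We have
$$D\varphi=N^{p-2}Dw+(p-2)N^{p-4}\Re(Dw,w)\,w,$$
where the last term is zero if $N=0$. Consequently,
$$\Re(Dw,D\varphi)\ge N^{p-2}|Dw|^2,\qquad|D\varphi|\le(p-1)N^{p-2}|Dw|.$$
The term $\Re(x^2\partial_tw,\varphi)=\frac1p\partial_t(x^2N^p)$ has a nonnegative integral, and the integral of $\Re(Dw,\varphi)=\frac1pD(N^p)$ is zero. Integrating by parts in the term $-D^2w$, we get
$$\kappa I\le\Re\int(x^{2-\alpha}F,\varphi)\le C\tn{F}_{-1,\alpha-2}\,\|\varphi\|_{L^{p'}(J;H^1_{p'})},$$
where $\frac1{p'}=1-\frac1p=\frac12+\frac{p-2}{2p}$. Since $L^2(\partial\B)\hookrightarrow L^{p'}(\partial\B)$, H\"older's inequality gives
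$$\|\varphi\|_{L^{p'}(J;H^1_{p'})}\le C\|N^{p-2}R\|_{L^{p'}}\le CI^{1/2}\Big(\int N^p\Big)^{\frac{p-2}{2p}}\le CI^{1/p'}.$$
As $s>-1$, we conclude that
\begin{equation}\label{zero}
\|N\|_{L^p}\le I^{1/p}\le C\tn{F}_{s,\alpha-2}.
\end{equation}

\emph{Step 3: Scaling.}
For $j\in\Z$ put $v_j(t,x,y)=v(4^{-j}t,2^{-j}x,y)$, and define $F_j$ likewise. Then $v_j$ solves \eqref{gap} with right hand side $4^{-j}F_j$. Take $\zeta$ as in \eqref{dyadic}, and let $\tilde\zeta\in C_c^\infty(0,\infty)$ equal $1$ near its support. We apply Lemma \ref{local}, with $a=1$, to $\zeta v_j$. The terms $[\Delta,\zeta]v_j$ and $x^{-2}\zeta\Pi v_j$ are of order at most one, so
$$\|\zeta v_j\|_{L^p(J;H^{s+2}_p)}\le C4^{-j}\|\zeta F_j\|_{L^p(J;H^s_p)}+C\|\tilde\zeta v_j\|_{L^p(J;H^{s+1}_p)},$$
uniformly in $j$. For functions with support in a fixed compact set, $H^{s+2}_p$ embeds compactly into $H^{s+1}_p$. The latter embeds into $Z=L^p(\frac{dx}x;L^2(\partial\B))$. By Ehrling's lemma, for every $\delta>0$,
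$$\|\tilde\zeta v_j\|_{H^{s+1}_p}\le\delta\|\tilde\zeta v_j\|_{H^{s+2}_p}+C_\delta\|\tilde\zeta v_j\|_Z.$$
We insert this, take $p$-th powers, multiply by $4^{-j}2^{j\alpha p}$ and sum over $j$. The factor $4^{-j}$ undoes the change of the time variable, and \eqref{dyadic} gives
$$\tn{v}_{s+2,\alpha}\le C\tn{F}_{s,\alpha-2}+C\delta\tn{v}_{s+2,\alpha}+C_\delta'\|N\|_{L^p}.$$
For small $\delta$, this and \eqref{zero} prove \eqref{goal}.
\end{proof}

\section{The Porous Medium Equation in Mellin-Sobolev Spaces}\label{s5}

We return to $\B$. For $C^1$-functions $u$ with positive real part, we have $\nabla(u^m)=mu^{m-1}\nabla u$. Taking the divergence in the sense of distributions, we see that \eqref{e1} is equivalent to
\begin{equation}\label{quasi}
u'=mu^{m-1}\Delta u+Q(u)+f(u,t),\qquad Q(u)=m(m-1)u^{m-2}\langle\nabla u,\nabla u\rangle_g,
\end{equation}
where the metric is extended complex bilinearly. We begin with the leading term.

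\begin{theorem}\label{linear}
Let $2\le p<\infty$ and $s>-1$, let $\alpha$ satisfy \eqref{alpha}, and define $X_0,X_1$ by \eqref{X}. Let $a\in\cA^k_\beta$ be strictly positive on $\B$, where $k\ge\max\{1,s\}$ and $\beta>0$. Then $a\Delta:X_1\to X_0$ generates an analytic semigroup and has maximal $L^q$-regularity for all $1<q<\infty$.
\end{theorem}

\begin{proof}
We verify the two assumptions of Proposition \ref{criterion}.

\emph{The a priori estimate.}
By density, it suffices to prove \eqref{apriori} for $u\in C^\infty_c(J\times\B)$ which coincide near $\partial\B$ with a function $c(t)\in\ker\Delta_\partial$. Suppose first that $u$ is supported in $x<\frac12$, and extend it by zero to $\K$. There $u-c=-c$ for $x\ge1$, so the norm of $u-c$ in $E^{s+2}_\alpha(\K)$ controls $c$. Since $1-\omega\in E^{s+2}_\alpha(\K)$, it also controls $u-\omega c$, and hence $\|u\|_{X_1}$. The boundary value $a_0$ of $a$ is a positive constant at each tip. Treating the tips separately and rescaling time, we deduce from Theorem \ref{model} that
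\begin{equation}\label{frozen}
\|u\|_{L^p(J;X_1)}\le C\|(\partial_t-a_0\Delta)u\|_{L^p(J;X_0)}.
\end{equation}
The functions $\omega(x/r)$, $0<r<1$, are uniformly bounded in $C^k_b$. By \eqref{tip}, the norm of $\omega(x/r)(a-a_0)$ in $C^k_b$, and so in $\cL(X_0)$, is $O(r^\beta)$. Hence \eqref{frozen} holds with $a$ in place of $a_0$ for all $u$ supported in a sufficiently small collar.

Let $\eta=\eta(x)$ be a cut-off function supported in this collar. Choose a nonnegative $\chi\in C_c^\infty(\B^\circ)$ which equals $1$ near the support of $1-\eta$. For general $u$, we apply the estimate just obtained to $\eta u$, and Lemma \ref{local} to $(1-\eta)u$. The commutator $[a\Delta,\eta]$ has order one and is supported where $\chi=1$. Thus
$$\|u\|_{L^p(J;X_1)}\le C\big(\|(\partial_t-a\Delta)u\|_{L^p(J;X_0)}+\|\chi u\|_{L^p(J;H^{s+1}_p)}\big).$$
Since $\|\chi u\|_{H^{s+1}_p}\le\delta\|u\|_{X_1}+C_\delta\|u\|_{X_0}$ for every $\delta>0$, this proves \eqref{apriori}.

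\emph{Dense range.}
We take $L=a\chi$. Multiplication by $a$ is an automorphism of $X_0$, so it is enough to solve $(\chi-\Delta)u=F$ in $X_1$ for $F\in C^\infty_c(\B^\circ)$. By Poincar\'e's inequality on compact subsets, the functions $u\in H^1_{\rm loc}(\B^\circ)$ with
$$\int_\B\big(|\nabla u|_g^2+\chi|u|^2\big)\,d{\rm vol}_g<\infty$$
form a Hilbert space which embeds continuously into $H^1_{\rm loc}(\B^\circ)$. The Riesz representation theorem provides a solution $u$ in this space. It is smooth in $\B^\circ$ and harmonic for $0<x\le r$, with some $r>0$.

Let $(e_i)$ be an orthonormal basis of eigenfunctions of $-\Delta_\partial$. Write the eigenvalues as $\mu_i(\mu_i+n-1)$, with $\mu_i=0$ or $\mu_i\ge\overline\eps$. By \eqref{lap}, the $i$-th Fourier coefficient of $u(x,\cdot)$ is a linear combination of $x^{\mu_i}$ and $x^{1-n-\mu_i}$, the latter being replaced by $\log x$ if $n=1$ and $\mu_i=0$. The second solution has infinite energy. Therefore
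$$u=\sum_ic_i\,(x/r)^{\mu_i}e_i,\quad x\le r.$$
The $c_i$ decrease rapidly, because $u(r,\cdot)$ is smooth. The terms with $\mu_i=0$ add up to an element of $\ker\Delta_\partial$. The rest is $O(x^{\overline\eps})$, together with all its derivatives with respect to $D$ and $\partial_y$. As $\alpha<\overline\eps$, we have $u\in X_1$.
\end{proof}

The nonlinear terms require only the chain rule and the algebra property of $H^\sigma_p$.

\begin{lemma}\label{nonlinear}
Let $k\ge1$ be an integer, $\beta>0$ and $\sigma>k-1+\frac{n+1}p$. Let $V$ be a Banach space, continuously embedded in the distributions on $\B^\circ$, such that $d:V\to E^\sigma_\beta$ is bounded. Then $V\hookrightarrow\cA^k_\beta$. If $u_0\in V$ is strictly positive on $\B$, then it has a neighborhood $U$ in $V$ such that
$$u^{m-1}\in\cA^k_\beta,\qquad f(u,t)\in\cA^k_\beta,\qquad Q(u)\in E^\sigma_{2\beta-2}$$
are Lipschitz continuous functions of $(u,t)\in U\times[0,T_0]$.
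\end{lemma}

\begin{proof}
For $u\in V$, Sobolev's embedding gives $du\in x^\beta C^{k-1}_b$, and integration in $x$ shows that $u$ is bounded. So $V\subset\cA^k_\beta$, continuously by the closed graph theorem.

Let $K\subset\{\Re\lambda>0\}$ be a compact neighborhood of $u_0(\B)$ inside the domain of $f$. Let $U$ be a ball around $u_0$ whose elements take their values in $K$. For $\Phi$ holomorphic near $K$, the chain rule $d\Phi(u)=\Phi'(u)\,du$ gives
$$\|\Phi(u)\|_{\cA^k_\beta}\le C\max_{j\le k}\sup_K|\Phi^{(j)}|,\quad u\in U.$$
Applied to $\Phi=f(\cdot,t)-f(\cdot,t')$, this shows the Lipschitz continuity in $t$. Applied to $\Phi'$ in the formula
$$\Phi(u)-\Phi(v)=(u-v)\int_0^1\Phi'(v+\tau(u-v))\,d\tau,$$
it shows that $u^{m-1}$, $u^{m-2}$ and $f(u,t)$ are Lipschitz continuous in $u$ with values in $\cA^k_\beta$, uniformly in $t$.

Since $H^\sigma_p$ is an algebra, $\langle\nabla u,\nabla v\rangle_g=x^{-2}\langle du,dv\rangle_{x^{-2}g}$ defines a bounded bilinear map $V\times V\to E^\sigma_{2\beta-2}$. If $\sigma\le k$, then $\cA^k_\beta$ acts on this space by multiplication, and the assertion on $Q$ follows. If $\sigma>k$, we use instead that the algebra $\cA$ of all $u\in\cA^k_\beta$ with $du\in E^\sigma_\beta$, normed by $\|u\|_\infty+\|du\|_{\sigma,\beta}$, contains $V$. For $u\in\cA$ with boundary value $c$, the formula $u-c=\int_0^1(Du)(\rho x)\,\frac{d\rho}\rho$ on the collar and Minkowski's inequality give $\|u-\omega c\|_{\sigma,\beta}\le C\|u\|_\cA$. Hence $\cA$ acts on all the spaces $E^\sigma_\nu$ by multiplication. Now the identity $d\Phi(u)=\Phi'(u)\,du$ bounds $d\Phi(u)$ in $E^k_\beta$ for $u\in U$ and every $\Phi$ as above. Moreover, a bound for $d\Phi'(u)$ in $E^r_\beta$, $r\ge k$, bounds $\Phi'(u)$ in $E^{r+1}_\beta\oplus\C$, and therefore $d\Phi(u)$ in $E^{\min\{r+1,\sigma\}}_\beta$. After finitely many steps, every $\Phi(u)$ is bounded in $\cA$. The formula for $\Phi(u)-\Phi(v)$ then shows that $u^{m-2}$ is Lipschitz continuous with values in $\cA$, which completes the proof.
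\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assumptions imply $p>2$, $s>-1$ and $\alpha>4/q$. By this and \eqref{h2}, we can fix $\theta$ slightly larger than $1/q$ such that $\sigma=s+1-2\theta$ and $\beta=\alpha-2\theta$ satisfy
\begin{equation}\label{sigma}
\sigma>\max\{s,0\}+\frac{n+1}p
\end{equation}
and $2\beta\ge\alpha$. Let $k=\max\{1,\lceil s\rceil\}$, so that $k-1\le\max\{s,0\}$.

The differential maps $X_1$ to $E^{s+1}_\alpha$ and $X_0$ to $E^{s-1}_{\alpha-2}$. By Lemma \ref{interp}, it maps $V=X_{1/q,q}$ to $E^\sigma_\beta$, so Lemma \ref{nonlinear} applies. Since $|s|\le k$, $\alpha<2$, $\sigma>s$ and $2\beta\ge\alpha$, we have
$$\cA^k_\beta\hookrightarrow\cL(X_0),\qquad\cA^k_\beta\hookrightarrow X_0,\qquad E^\sigma_{2\beta-2}\hookrightarrow X_0.$$
Hence $A(u)=mu^{m-1}\Delta$ and $F(u,t)=Q(u)+f(u,t)$ satisfy the Lipschitz conditions of Theorem \ref{CL}. By Theorem \ref{linear}, $A(u_0)$ has maximal $L^q$-regularity. Theorem \ref{CL} now yields a unique $U$-valued solution $u$ of \eqref{quasi}, \eqref{e2}. Any other solution in the space \eqref{mr} is continuous with values in $X_{1/q,q}$ and agrees with $u$ as long as it stays in $U$. It therefore cannot leave $U$, and equals $u$.
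\end{proof}

\section{The Equation in the Domain of the Bilaplacian}\label{s6}

We obtain the necessary information on $Y_1$ by using Theorem \ref{linear} for a second weight.

\begin{proof}[Proof of Theorem \ref{second}]
Let $\alpha<\mu<\min\{\overline\eps,2\}$. We apply Theorem \ref{linear} with $a=1$ to the pairs $(s,\alpha)$ and $(s+2,\mu)$. For large $\lambda$, it shows that $\lambda-\Delta:X_1\to X_0$ is an isomorphism, which restricts to an isomorphism $E^{s+4}_\mu\oplus\C\to E^{s+2}_{\mu-2}$. Since $X_1\hookrightarrow E^{s+2}_{\mu-2}$, we get
$$Y_1=(\lambda-\Delta)^{-1}X_1\hookrightarrow E^{s+4}_\mu\oplus\C.$$
Thus $d$ maps $Y_1$ to $E^{s+3}_\mu$ and $Y_0$ to $E^{s+1}_\alpha$. By Lemma \ref{interp}, for $1/q<\theta<1$,
$$d:(Y_1,Y_0)_{1/q,q}\to E^{\sigma+2}_\beta,\qquad\sigma=s+1-2\theta,\quad\beta=(1-\theta)\mu+\theta\alpha>\alpha.$$
As $\theta\to1/q$ and $\mu\to\min\{\overline\eps,2\}$, the weight $\beta$ tends to
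$$\beta_*=\Big(1-\frac1q\Big)\min\{\overline\eps,2\}+\frac\alpha q.$$
We claim that $\beta_*>1+\frac\alpha2$. If $\overline\eps\le2$, the assumption $\overline\eps>\alpha+\frac q{q-1}$ even gives $\beta_*>1+\alpha$. Otherwise, $\beta_*-1-\frac\alpha2=(1-\frac2q)(1-\frac\alpha2)>0$. We may therefore fix $\theta$ and $\mu$ such that \eqref{sigma} holds and $2\beta-2\ge\alpha$.

With $k=\max\{1,\lceil s\rceil\}$, Lemma \ref{nonlinear} applies to $V=(Y_1,Y_0)_{1/q,q}$ with the orders $\sigma+2$ and $k+2$. Clearly $E^{\sigma+2}_{2\beta-2}\hookrightarrow Y_0$. By \eqref{tip} and $\beta>\alpha$, also $\cA^{k+2}_\beta\hookrightarrow Y_0$. This algebra acts on $E^{s+2}_\alpha$ and contains the summand $\C$, so it acts on $Y_0$. The Lipschitz conditions of Theorem \ref{CL} thus hold for the pair $Y_1\hookrightarrow Y_0$.

Finally, let $a=mu_0^{m-1}$. Both $a$ and $1/a$ lie in $\cA^{k+2}_\beta$ and hence act on $X_1$, so that $Y_1=\{u\in X_1:a\Delta u\in X_1\}$. By Theorem \ref{linear}, $\lambda-a\Delta$ is then, for large $\lambda$, an isomorphism from the pair $(Y_1,Y_0)$ to the pair $(X_1,X_0)$. It commutes with $a\Delta$. Hence $Y_1$ is dense in $Y_0$, and $a\Delta:Y_1\to Y_0$ inherits maximal $L^q$-regularity from $a\Delta:X_1\to X_0$. We conclude with Theorem \ref{CL} as before.
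\end{proof}

\end{document}
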